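\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stein kernels and dimension-free central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the central limit theorem for log-concave vectors holds uniformly in the dimension in Gromov's observable distance. A normalized sum of $n$ independent isotropic log-concave vectors can be coupled with a standard Gaussian vector so that every $1$-Lipschitz function of either vector is within $Cn^{-1/20}$ in $L^1$ of a $1$-Lipschitz function of the other, with $C$ universal. Without any independence, typical $k$-dimensional marginals of an isotropic log-concave measure on $\R^N$ are asymptotically Gaussian in the same sense whenever $k=o(N)$, and this range is optimal. In both cases the Gaussian isoperimetric inequality holds asymptotically with its sharp constant, and almost optimal sets are close to half-spaces.
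\end{abstract}

\section{Introduction}

A Stein kernel for a probability measure $\mu$ on $\R^d$ with mean $a$ is a matrix-valued function $\tau$ such that
\begin{equation}\label{stein}
\int (x-a)\,\phi\,d\mu=\int\tau\nabla\phi\,d\mu
\end{equation}
for all sufficiently regular real functions $\phi$. The standard Gaussian measure $\gamma_d$ has the kernel $\id$, and the size of $\tau-\id$ controls Wasserstein distances to $\gamma_d$ \cite{LNP}. Fathi \cite{Fat} built such kernels from moment maps in order to find out how the central limit theorem for log-concave vectors depends on the dimension. Let $\mu_n$ be the law of a normalized sum of $n$ independent isotropic log-concave vectors. By \cite{CFP} and the recent solution of the Kannan-Lov\'asz-Simonovits (KLS) conjecture \cite{BKL,BK}, we now know that $W_2(\mu_n,\gamma_d)\le C\sqrt{d/n}$.

This bound is sharp, and it says nothing when $d\gg n$. For a product measure the obstruction is the $1$-Lipschitz function $f(x)=d^{-1/2}\sum_i\phi(x_i)$, with $\phi$ $1$-Lipschitz, whose means under $\mu_n$ and $\gamma_d$ can differ by $c\sqrt{d/n}$. However, the fluctuations of $f$ under the two measures are almost the same. One can therefore ask whether $(\R^d,\mu_n)$ is close to Gaussian space \emph{as a metric measure space}, even when the two measures are almost mutually singular.

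Gromov's observable distance \cite{Gro,Shi} is designed for such questions. We use its $L^1$ version. Let $\D(\nu,\nu')$ be the infimum of those $\eps$ for which there is a coupling $(Y,G)$ of $\nu$ and $\nu'$ with
$$\sup_f\inf_g\E|f(Y)-g(G)|\le\eps\qquad\text{and}\qquad\sup_g\inf_f\E|f(Y)-g(G)|\le\eps,$$
where $f$ and $g$ range over real $1$-Lipschitz functions. A single coupling has to serve for all functions. The quantity $\D$ satisfies the triangle inequality and $\D\le W_1$. Gromov's distance, defined with the Ky Fan metric, is at most $\sqrt{\D}$.

We shall prove that the answer is positive. Section \ref{s_tools} shows that an approximate Clark-Ocone formula, which plays the role of the bound on $\tau-\id$, controls $\D$. In Section \ref{s_sums} we prove that
$$\D(\mu_n,\gamma_d)\le Cn^{-1/20}\qquad\text{for every } d.$$
In Section \ref{s_marg} we remove independence, and show that the central limit theorem for convex bodies holds in the distance $\D$ for marginals of every dimension $k=o(N)$, and in general for no larger $k$. In Section \ref{s_iso} we solve the isoperimetric problem asymptotically for both families of measures. The KLS theorem says that half-spaces are optimal up to a constant factor. For these measures the factor is $1+o(1)$, and half-spaces are essentially the only optimizers.

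Throughout, $C$ and $c$ are positive universal constants, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $\|\cdot\|_p$ is the $L^p$ norm. A \emph{test function} is a smooth function, with values in a finite-dimensional Euclidean space, all of whose derivatives have polynomial growth.

\section{Stein kernels and observables}\label{s_tools}

\subsection{Log-concave measures}

We use the following two results.

\begin{theorem}[KLS theorem, see \cite{BKL,BK}]\label{kls}
There is a universal constant $K\ge1$ such that every isotropic log-concave measure $\mu$ satisfies $\Var_\mu f\le K\int|\nabla f|^2d\mu$ for all locally Lipschitz $f$.
\end{theorem}

In particular $\D(\mu,\gamma_d)\le\sqrt K$ for all such $\mu$. A measure is $t$-strongly log-concave if its density is $e^{-t|x|^2/2}$ times a log-concave function.

\begin{theorem}[Fathi \cite{Fat}, based on Klartag \cite{K14}]\label{kernel}
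A $t$-strongly log-concave probability measure has a symmetric Stein kernel with $0\preceq\tau\preceq t^{-1}\id$.
\end{theorem}

The statement for nonsmooth potentials follows from the smooth one by weak compactness. By Caffarelli's contraction theorem \cite{Caf}, such a measure also satisfies $\Var f\le t^{-1}\|\nabla f\|_2^2$ and $\|f-\E f\|_1\le Ct^{-1/2}\|\nabla f\|_1$.

We also need stochastic localization \cite{Eld}, in the form given in \cite{KP}. Let $X$ be isotropic and log-concave, let $\beta$ be an independent Brownian motion, and set $\theta_t=tX+\beta_t$. Write $\E_t$ and $\Cov_t$ for conditional expectation and covariance given $(\theta_u)_{u\le t}$. The conditional law of $X$ has density proportional to $e^{\theta_t\cdot x-t|x|^2/2}$ with respect to the law of $X$, so it is $t$-strongly log-concave. Set $a_t=\E_tX$ and $A_t=\Cov_t(X)$, so that $0\prec A_t\preceq t^{-1}\id$. Then $B_t=\theta_t-\int_0^ta_udu$ is a Brownian motion in the filtration of $\theta$, and for every real test function $F$
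\begin{equation}\label{filter}
d\,\E_tF(X)=\Cov_t(F(X),X)\cdot dB_t,\qquad \E_tF(X)\to F(X)\ \text{ in }L^2\text{ as }t\to\infty.
\end{equation}

\subsection{Two approximation lemmas}

In this subsection $\nu$ is isotropic and log-concave, and norms are taken with respect to $\nu$. The first lemma uses the adjoint heat flow of \cite{KP}.

\begin{lemma}\label{smooth}
Let $f$ be real and Lipschitz, and let $0<\eta\le1$. There is a test function $f_\eta$ with the same mean as $f$ such that
$$\|f-f_\eta\|_1\le C\sqrt\eta\,\|\nabla f\|_1,\qquad\|\nabla f_\eta\|_1\le\|\nabla f\|_1,$$
and, everywhere and for all $j\ge0$,
$$|\nabla^jf_\eta|\le\sqrt{j!}\,\eta^{-j/2}\sup|f|,\qquad|\nabla^{j+1}f_\eta|\le\sqrt{j!}\,\eta^{-j/2}\Lip(f).$$
\end{lemma}

\begin{proof}
Let $Y\sim\nu$ and $Y'=Y+\sqrt\eta\,\Gamma$, with $\Gamma$ an independent standard Gaussian vector. Set $h(y')=\E[f(Y)\mid Y'=y']$ and $f_\eta(y)=\E h(y+\sqrt\eta\,\Gamma)$. Given $Y'$, the law of $Y$ is $\eta^{-1}$-strongly log-concave. Hence
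$$\|f-f_\eta\|_1\le\E|f(Y)-h(Y')|\le C\sqrt\eta\,\|\nabla f\|_1.$$
Moreover $\nabla h(y')=\eta^{-1}\Cov(f(Y),Y\mid Y'=y')$, so Theorem \ref{kernel} gives $|\nabla h(y')|\le\E[|\nabla f(Y)|\mid Y'=y']$. This implies the second inequality. For the last two, apply Bessel's inequality for Hermite polynomials,
$$\frac{\eta^j}{j!}\,\big|\nabla_y^j\,\E\phi(y+\sqrt\eta\,\Gamma)\big|^2\le\E|\phi(y+\sqrt\eta\,\Gamma)|^2,$$
to $\phi=h$ and to $\phi=\nabla h$.
\end{proof}

\begin{lemma}\label{lip}
For every real test function $g$,
$$\inf_{\Lip(h)\le1}\|g-h\|_1\le2\sqrt K\,\big\|(|\nabla g|-1)_+\big\|_2.$$
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem and Kantorovich duality, the left side is the supremum of $\int gu\,d\nu-W_1(u_+\nu,u_-\nu)$ over all $u$ with $|u|\le1$ and $\int u\,d\nu=0$. Fix such a $u$, and write $x_s=(1-s)x+sy$.

For $q>1$, consider the optimal map from $u_+\nu$ to $u_-\nu$ for the cost $|x-y|^q$. Its Jacobian matrix is diagonalizable with nonnegative eigenvalues. Since $\nu$ is log-concave, the density of the interpolating measure with respect to $\nu$ is therefore log-convex along trajectories (see \cite[Sections 6.2 and 9.4]{AGS}). So the image of the optimal plan under $x_s$ is at most $\nu$, for every $s\in[0,1]$. A weak limit as $q\downarrow1$ is a $W_1$-optimal plan $\pi$ with the same property.

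Let $e=(|\nabla g|-1)_+$. Then
\begin{align*}
\int gu\,d\nu=\int(g(x)-g(y))\,d\pi&\le\int|x-y|\,d\pi+\int_0^1\!\!\int e(x_s)|x-y|\,d\pi\,ds\\
&\le W_1(u_+\nu,u_-\nu)+\|e\|_2\Big(\int|x-y|^2d\pi\Big)^{1/2}.
\end{align*}
Finally, $|x-y|=h(x)-h(y)$ holds $\pi$-almost everywhere for some $1$-Lipschitz Kantorovich potential $h$. Both marginals of $\pi$ are at most $\nu$, so the last factor is at most $2\sqrt{\Var_\nu h}\le2\sqrt K$.
\end{proof}

\subsection{Approximate Clark-Ocone formulas}

Let $W$ be a standard Brownian motion in $\R^k$ with respect to a filtration $(\F_s)_{0\le s\le1}$, which may be larger than its own, and let $G=W_1$. For a square-integrable random tensor $w$, set
$$w_s=\E[w\mid\F_s],\qquad Jw=\int_0^1w_s\cdot dW_s,$$
where the last index is contracted. The Clark-Ocone formula says that $g(G)=\E g(G)+J\nabla g(G)$.

We say that a measure $\nu$ on $\R^k$ has an \emph{$\eps$-representation} if there are such a filtration and Brownian motion, and a vector $Y\sim\nu$, such that for every test function $f$ the martingale $\E[f(Y)\mid\F_s]$ is continuous and
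\begin{equation}\label{CO}
\|f(Y)-\E f(Y)-J\nabla f(Y)\|_2\le\eps\big(\|\nabla f(Y)\|_4+\|\nabla^2f(Y)\|_4\big).
\end{equation}
If $\nu$ is centered, the case of linear $f$ gives
\begin{equation}\label{linear}
\|v\cdot(Y-G)\|_2\le\eps|v|\qquad\text{for all }v\in\R^k.
\end{equation}

\begin{theorem}\label{abstract}
If an isotropic log-concave measure $\nu$ on $\R^k$ has an $\eps$-representation with $0<\eps\le1/2$, then $\D(\nu,\gamma_k)\le C(\log(1/\eps))^{-1/5}$.
\end{theorem}

The next lemma identifies the Gaussian counterpart of a function of $Y$: it is the function whose derivatives have the same means.

\begin{lemma}\label{transfer}
Assume \eqref{CO}. Let $f$ be a real test function and $r\ge2$. Let $g$ be the polynomial of degree at most $r$ with $\E\nabla^jg(G)=\E\nabla^jf(Y)$ for $0\le j\le r$. Then
$$\|f(Y)-g(G)\|_2+\|\nabla f(Y)-\nabla g(G)\|_2\le\frac C{\sqrt r}\|\nabla^2f(Y)\|_2+C\eps\sum_{j=1}^{r+2}\|\nabla^jf(Y)\|_4.$$
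The first term on the right can be dropped if $f$ is a polynomial of degree at most $r$.
\end{lemma}

\begin{proof}
By It\^o's isometry, $J$ is a contraction in $L^2$, $J^mw$ is orthogonal to $J^jT$ when $j<m$ and $T$ is deterministic, and for $m\ge1$
$$\|J^mw\|_2^2=\int_0^1\frac{(1-s)^{m-1}}{(m-1)!}\|w_s\|_2^2\,ds.$$
In particular
\begin{equation}\label{gain}
\|J^{m+1}w\|_2\le m^{-1/2}\|J^mw\|_2.
\end{equation}
Let $T_j=\E\nabla^jf(Y)$ and $w=\nabla^{r+1}f(Y)$. Applying \eqref{CO} to the successive derivatives of $f$ gives, for $i=0,1,2$,
$$\nabla^if(Y)=\sum_{j=i}^rJ^{j-i}T_j+J^{r+1-i}w+e_i,\qquad\|e_i\|_2\le2\eps\sum_{j=1}^{r+2}\|\nabla^jf(Y)\|_4.$$
By the exact Clark-Ocone formula, the first sum equals $\nabla^ig(G)$. For $i=2$, orthogonality gives $\|J^{r-1}w\|_2\le\|\nabla^2f(Y)\|_2+\|e_2\|_2$. The remainders for $i=0$ and $i=1$ are then bounded by \eqref{gain}. If $f$ has degree at most $r$, then $w=0$.
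\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
We may assume that $\eps$ is small. Let $r=\lfloor(\log(1/\eps))^{4/5}\rfloor$ and $\eta=r^{-1/2}$. Any quantity of the form $\eps r^{Cr}$ is then $O(r^{-1/4})$.

Let $f$ be $1$-Lipschitz. We have $\|f-f_\eta\|_1\le Cr^{-1/4}$. Lemma \ref{transfer}, applied to $f_\eta$, gives a polynomial $g$ with
\begin{equation}\label{close}
\|f_\eta(Y)-g(G)\|_2+\|\nabla f_\eta(Y)-\nabla g(G)\|_2\le C(r\eta)^{-1/2}+\eps r^{Cr}\le Cr^{-1/4}.
\end{equation}
Since $|\nabla f_\eta|\le1$, Lemma \ref{lip} for $\gamma_k$ shows that $g$ is within $Cr^{-1/4}$ of a $1$-Lipschitz function.

Conversely, let $h$ be $1$-Lipschitz and let $h_\eta$ be its smoothing with respect to $\gamma_k$. Let $g$ and $f$ be the polynomials of degree at most $r$ with
$$\E\nabla^jg(G)=\E\nabla^jf(Y)=T_j:=\E\nabla^jh_\eta(G),\qquad0\le j\le r.$$
For $1\le j\le r$ we have $|T_j|\le r^{Cr}$ and $\|\nabla^jf(Y)\|_2\le|T_j|+\sqrt K\|\nabla^{j+1}f(Y)\|_2$. So all these $L^2$ norms are at most $r^{Cr}$. The same holds for the $L^4$ norms, because $\|P\|_4\le(Cr)^r\|P\|_2$ for vector-valued polynomials $P$ of degree at most $r$ under a log-concave measure \cite{CW}.

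Now apply Lemma \ref{transfer} to $f$, and also to $h_\eta$ with $Y=G$ and $\eps=0$. Both applications produce the polynomial $g$. Hence $f(Y)$ and $\nabla f(Y)$ are within $Cr^{-1/4}$ of $h_\eta(G)$ and $\nabla h_\eta(G)$ in $L^2$. Lemma \ref{lip} for $\nu$ completes the proof.
\end{proof}

\section{Application to sums of independent vectors}\label{s_sums}

For sums, a direct argument gives a better rate than Theorem \ref{abstract}.

\begin{theorem}\label{sums}
Let $X_1,\dots,X_n$ be independent isotropic log-concave vectors in $\R^d$, and let $\mu_n$ be the law of $n^{-1/2}\sum_iX_i$. Then
$$\D(\mu_n,\gamma_d)\le Cn^{-1/20},$$
and $\mu_n$ has a $Cn^{-1/4}$-representation. The constant $C$ does not depend on $d$.
\end{theorem}

The Wasserstein bounds of \cite{Fat,CFP,EMZ} need at least $d=o(n)$ to be useful. For the special class of rectangles, $d$ may be much larger than $n$, but it still enters the bounds \cite{FK}. The closest dimension-free result we know concerns a single numerical invariant: Courtade \cite{Cou} controls the decrease of the Poincar\'e constant along the central limit theorem. We have not tried to optimize the exponent $1/20$.

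\begin{remark}
Moment assumptions on linear functionals cannot replace log-concavity. Let $X_i$ be either $0$ or $\sqrt2$ times a standard Gaussian vector, each with probability $1/2$. Then the Euclidean norm of the normalized sum has fluctuations of order $\sqrt{d/n}$ when $d\gg n$, so $\D(\mu_n,\gamma_d)$ is unbounded.
\end{remark}

The coupling is made of independent blocks, each given by the following directional form of the inequality of \cite{LNP}. Estimates of this type appear in \cite{EMZ,FK,Ruan}. We give a proof in Section \ref{s_block} because we need the matrix $M$ to be symmetric.

\begin{proposition}\label{block}
Let $\xi$ be isotropic and log-concave, with a Stein kernel satisfying $\E(\tau-\id)(\tau-\id)^T\preceq\kappa^2\id$. Let $B$ be the Brownian motion of its stochastic localization, and let $\zeta=\int_0^\infty(1+t)^{-1}dB_t$. Then $\zeta$ is standard Gaussian, $M=\E\,\xi\zeta^T$ is symmetric, and $0\preceq\id-M\preceq\frac12\kappa^2\id$.
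\end{proposition}

We shall approximate a function of the sum by a multi-affine function of the blocks, and then substitute Gaussian vectors for the blocks. The substitution is in the spirit of the invariance principle of \cite{MOO}.

\begin{proof}[Proof of Theorem \ref{sums}]
\emph{Step 1: the coupling.} Let $\eps=n^{-1/4}$. Split the indices into blocks $b=1,\dots,\ell$ whose sizes $m_b$ lie between $\lfloor\sqrt n\rfloor$ and $2\lfloor\sqrt n\rfloor$. Set
$$\xi_b=m_b^{-1/2}\sum_{i\in b}X_i,\qquad\sigma_b^2=m_b/n,\qquad\sigma=\max_b\sigma_b\le C\eps.$$

As in \cite{CFP}, Theorem \ref{kls} and the Riesz representation theorem give each $X_i$ a Stein kernel with $\E\tau\tau^T\preceq K\id$. Indeed, $\phi\mapsto\E(v\cdot X_i)\phi(X_i)$ is bounded by $\sqrt K|v|\|\nabla\phi\|_2$. Moreover $\E\tau=\id$. Averaging these kernels over a block and conditioning on $\xi_b$ gives a Stein kernel $\tau_b$ for $\xi_b$ with
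$$\E(\tau_b-\id)(\tau_b-\id)^T\preceq\kappa^2\id,\qquad\kappa^2=K/\lfloor\sqrt n\rfloor\le C\eps^2.$$
Apply Proposition \ref{block} independently in each block, which gives $\zeta_b$ and $M_b$. Set
$$Y=\sum_b\sigma_b\xi_b\sim\mu_n,\qquad G=\sum_b\sigma_b\zeta_b\sim\gamma_d.$$

\emph{Step 2: the representation.} Let $s_b=\sigma_1^2+\dots+\sigma_b^2$. On $[s_{b-1},s_b]$, run the localization of $\xi_b$ with the clock $s=s_{b-1}+\sigma_b^2t/(1+t)$, and set $dW=\sigma_b(1+t)^{-1}dB_t$. This defines a filtration and a Brownian motion with $W_{s_b}-W_{s_{b-1}}=\sigma_b\zeta_b$. The required martingales are continuous by \eqref{filter}.

Let $f$ be a test function, $w=\nabla f(Y)$, and $D_b=\E[f(Y)\mid\F_{s_b}]-\E[f(Y)\mid\F_{s_{b-1}}]$. As a function of $\xi_b$, the increment $D_b$ has mean zero and gradient $\sigma_bw_{s_b}$. Hence
$$\|D_b-\sigma_bw_{s_{b-1}}\cdot\xi_b\|_2^2\le K\sigma_b^2\|w_{s_b}-w_{s_{b-1}}\|_2^2.$$
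Replacing $\xi_b$ by $\zeta_b$ adds an error of squared norm at most $\kappa^2\sigma_b^2\|w\|_2^2$. Replacing the result by $\int_{s_{b-1}}^{s_b}w_s\cdot dW_s$ adds one of squared norm at most $\sigma_b^2\|w_{s_b}-w_{s_{b-1}}\|_2^2$. Errors from different blocks are orthogonal, so \eqref{CO} holds with constant $C\eps$.

In the remaining steps we may assume that $n$ is large, and in particular that $\kappa\le1$. Set $\eta=n^{-1/10}$.

\emph{Step 3: multi-affine functions.} Let $\E_b$ denote integration in $\xi_b$ alone. Let $\Pi_b$ be the orthogonal projection, in the $L^2$ space of $(\xi_1,\dots,\xi_\ell)$, onto the functions that are affine in $\xi_b$. These projections commute. Their product $\Pi$ projects onto the functions
$$Q=\sum_{\Lambda\subset\{1,\dots,\ell\}}T_\Lambda[\xi_\Lambda],\qquad\xi_\Lambda=\bigotimes_{b\in\Lambda}\xi_b.$$
The substitution $\mathcal SQ=\sum_\Lambda T_\Lambda[\zeta_\Lambda]$ is an isometry. The differences $T_\Lambda[\xi_\Lambda]-T_\Lambda[\zeta_\Lambda]$ are orthogonal to one another, and their squared norms are
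$$2\Big\langle T_\Lambda,\Big(\id-\bigotimes_{b\in\Lambda}M_b\Big)T_\Lambda\Big\rangle\le\kappa^2|\Lambda|\,|T_\Lambda|^2.$$
Therefore
\begin{equation}\label{subst}
\|Q-\mathcal SQ\|_2^2\le\kappa^2\sum_\Lambda|\Lambda|\,|T_\Lambda|^2=\kappa^2\sum_b\|Q-\E_bQ\|_2^2.
\end{equation}

Let $F=\phi(Y)$ for a test function $\phi$. Applying the Poincar\'e inequality in $\xi_b$ once, and then twice, gives
$$\|F-\E_bF\|_2\le\sqrt K\sigma_b\|\nabla\phi(Y)\|_2,\qquad\|F-\Pi_bF\|_2\le K\sigma_b^2\|\nabla^2\phi(Y)\|_2.$$
We have $\|F-\Pi F\|_2^2\le\sum_b\|F-\Pi_bF\|_2^2$, and $\Pi$ commutes with $\E_b$. Together with \eqref{subst}, this gives
\begin{equation}\label{multi}
\|F-\mathcal S\Pi F\|_2\le C\eps\big(\|\nabla\phi(Y)\|_2+\|\nabla^2\phi(Y)\|_2\big).
\end{equation}

\emph{Step 4: from $Y$ to $G$.} Let $f$ be $1$-Lipschitz. Set $F=f_\eta(Y)$, $w=\nabla f_\eta(Y)$ and $\Phi=\mathcal S\Pi F$, so that $|w|\le1$. Write $\nabla_b$ for the gradient in the $b$-th block. By \eqref{stein},
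$$\nabla_b\Pi F=\Pi\,\E_b[F\xi_b]=\sigma_b\,\Pi\,\E_b[\tau_bw].$$
We have $|\E_b[(\tau_b-\id)w]|\le\kappa$ and $\|\E_bw-w\|_2\le\sqrt K\sigma\eta^{-1/2}$. So $\sigma_b^{-1}\nabla_b\Pi F$ is within $C\eps\eta^{-1/2}$ of $\Pi w$. Apply $\mathcal S$, and then \eqref{multi} with $\phi=\nabla f_\eta$. We obtain
\begin{equation}\label{grad}
\|\nabla_b\Phi-\sigma_bw\|_2\le C\sigma_b\,\eps/\eta\qquad\text{for every }b.
\end{equation}

Define the polynomial $g$ by $g(G)=\E[\Phi\mid G]$. Given $G$, the vector $(\zeta_b)_b$ is standard Gaussian on an affine subspace with normal space $\{(\sigma_bv)_b:v\in\R^d\}$. The squared tangential gradient of $\Phi$ is thus at most $\sum_b|\nabla_b\Phi-\sigma_bw|^2$. By the Gaussian Poincar\'e inequality and \eqref{grad}, $\|\Phi-g(G)\|_2\le C\eps/\eta$.

Moreover $\nabla g(G)=\E[\sum_b\sigma_b\nabla_b\Phi\mid G]$. By \eqref{grad}, this is within $C\eps/\eta$ in $L^2$ of $\E[w\mid G]$, which has norm at most one. By Lemmas \ref{smooth} and \ref{lip} and by \eqref{multi}, $f(Y)$ is within $C(\sqrt\eta+\eps/\eta)\le Cn^{-1/20}$ in $L^1$ of a $1$-Lipschitz function of $G$.

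\emph{Step 5: from $G$ to $Y$.} We use Appell polynomials, which also play a central role in \cite{BK}. For a log-concave vector $Z$, define symmetric tensors $\mathcal A_j^Z$, polynomial in $Z$, by
$$\frac{e^{z\cdot Z}}{\E e^{z\cdot Z}}=\sum_{j\ge0}\langle\mathcal A_j^Z,z^{\otimes j}\rangle.$$
Let $T$ be a symmetric tensor of order $r\ge1$, possibly vector-valued. Then $T[\mathcal A_r^Z]$ is the polynomial in $Z$ whose $r$-th derivative is $T$ and whose lower derivatives have mean zero. Since the generating function is multiplicative,
$$T[\mathcal A_r^Y]=\sum_{j_1+\dots+j_\ell=r}T\Big[\bigotimes_b\sigma_b^{j_b}\mathcal A_{j_b}^{\xi_b}\Big].$$

The map $S\mapsto\langle S,\mathcal A_j^{\xi_b}\rangle$ into $L^2$ has norm $1$ for $j=1$. Iterating the Poincar\'e inequality shows that its norm is at most $K^{(j-1)/2}$ for $j\ge1$. Group the terms according to the support $\Lambda$ of $(j_b)$. Different groups are orthogonal. If $|\Lambda|=r-e$, the group has at most $r^e$ terms, each of norm at most $|T|(\sqrt K\sigma)^e\prod_{b\in\Lambda}\sigma_b$. Also
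$$\sum_{|\Lambda|=r-e}\ \prod_{b\in\Lambda}\sigma_b^2\le\frac1{(r-e)!}\le\frac{r^e}{r!}.$$
So the groups with $e\ge1$ have total squared norm at most $\frac{|T|^2}{r!}\sum_{e\ge1}(Kr^3\sigma^2)^e$. The same computation applies to $G$. The two multi-affine parts, where $e=0$, correspond to each other under $\mathcal S$, so \eqref{subst} applies to them. Since $\|T[\mathcal A_r^G]\|_2^2=|T|^2/r!$, we conclude that
\begin{equation}\label{appell}
\|T[\mathcal A_r^Y]-T[\mathcal A_r^G]\|_2\le C\eps r^{3/2}\,\|T[\mathcal A_r^G]\|_2\qquad\text{for }r\le R:=cn^{1/6}.
\end{equation}
The gradients satisfy the same inequality, as one sees by viewing $T$ as a vector-valued tensor of order $r-1$.

Let $g$ be $1$-Lipschitz, with Hermite expansion $g(G)=\sum_rT_r[\mathcal A_r^G]$. Then $\sum_rr\|T_r[\mathcal A_r^G]\|_2^2\le1$. Its Ornstein-Uhlenbeck smoothing $h(G)=\sum_re^{-\eta r}T_r[\mathcal A_r^G]$ is $1$-Lipschitz, and $\|g-h\|_2\le\sqrt\eta$. Define the polynomial $f$ by $f(Y)=\sum_{r\le R}e^{-\eta r}T_r[\mathcal A_r^Y]$. By \eqref{appell} and the Cauchy-Schwarz inequality,
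\begin{align*}
\|f(Y)-h(G)\|_2+\|\nabla f(Y)-\nabla h(G)\|_2&\le C\eps\Big(\sum_rr^3e^{-2\eta r}\Big)^{1/2}+2e^{-\eta R}\\
&\le C\eps\eta^{-2}+2e^{-\eta R}\le Cn^{-1/20}.
\end{align*}
Lemma \ref{lip} for $\mu_n$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{block}}\label{s_block}

By \eqref{filter}, $\xi=\int_0^\infty A_t\,dB_t$. Hence $M=\int_0^\infty(1+t)^{-1}\E A_t\,dt$, which is symmetric. The linear estimator $\theta_t/(1+t)$ of $\xi$ has error covariance $\id/(1+t)$, and therefore
$$\frac{\id}{1+t}-\E A_t=\Cov\Big(a_t-\frac{\theta_t}{1+t}\Big)=\frac{\Cov(\E[\xi-\beta_t\mid\theta_t])}{(1+t)^2}.$$
By \eqref{stein} and Gaussian integration by parts,
$$\E\,\xi\phi(\theta_t)=t\,\E\,\tau(\xi)\nabla\phi(\theta_t)=\E\,\tau(\xi)\beta_t\phi(\theta_t).$$
So $\E[\xi-\beta_t\mid\theta_t]=\E[(\tau(\xi)-\id)\beta_t\mid\theta_t]$, and this vector has covariance at most $t\kappa^2\id$. It follows that
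$$0\preceq\id-M\preceq\kappa^2\int_0^\infty\frac{t\,dt}{(1+t)^3}\,\id=\frac{\kappa^2}2\id.$$

\section{Application to marginals of log-concave measures}\label{s_marg}

Let $X$ be an isotropic log-concave vector in $\R^N$. For a $k\times N$ matrix $U$ with orthonormal rows, let $\mu_U$ be the law of $UX$. It is again isotropic and log-concave. We write $\E_U$ for the average over uniformly distributed $U$.

\begin{theorem}\label{marg}
For every isotropic log-concave vector $X$ in $\R^N$ and every $1\le k\le N$,
$$\E_U\,\D(\mu_U,\gamma_k)\le C\big(\log(eN/k)\big)^{-1/5}.$$
If $X$ has independent two-sided exponential coordinates, then $\D(\mu_U,\gamma_k)\ge e^{-CN/k}$ for every $U$.
\end{theorem}

Thus the central limit theorem for convex bodies holds in the observable distance precisely in the range $k=o(N)$. Klartag's theorem \cite{K07a,K07b} gives convergence in total variation for $k\le N^\alpha$, with a small universal $\alpha$. See \cite{EK,AL} for further results in which $k$ is a power of $N$.

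\begin{remark}
Since $W_1(\mu_U,\mu_{U'})\le|U-U'|$, the function $U\mapsto\D(\mu_U,\gamma_k)$ is $1$-Lipschitz. By concentration on the Stiefel manifold, it exceeds its mean by $x$ with probability at most $Ce^{-cNx^2}$.
\end{remark}

The upper bound rests on the following statement, proved in Section \ref{s_rep}. Set
$$\delta=\frac{k+\log^2(2N)}N\le C\sqrt{k/N}.$$

\begin{proposition}\label{rep}
If $\delta\le1$, then $\mu_U$ has an $\eps(U)$-representation, where $\E_U\,\eps(U)^2\le C\delta^{1/6}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{marg}]
For the upper bound we may assume that $k/N$ is small. By Proposition \ref{rep} and Markov's inequality, $\eps(U)\le(k/N)^c$ outside a set of probability at most $C(k/N)^c$. Use Theorem \ref{abstract} outside this set, and $\D\le\sqrt K$ on it.

For the lower bound, let $x=k/N$ and choose $i$ with $|Ue_i|^2\ge x$. Let $f(y)=y\cdot Ue_i/|Ue_i|$. Then $f(UX)$ is the sum of $|Ue_i|X_i$ and an independent centered variable. By Jensen's inequality, for $R\ge2$,
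$$\E(f(UX)-R)_+\ge\E(\sqrt xX_i-R)_+=\sqrt{x/8}\;e^{-R\sqrt{2/x}}.$$
Suppose that $g$ is $1$-Lipschitz and $\E|f(UX)-g(G)|\le1$. Then $|\E g(G)|\le1$, and Gaussian concentration gives $\E(g(G)-R)_+\le e^{-(R-1)^2/2}$. Taking $R$ to be a large multiple of $x^{-1/2}$, we get $\E|f(UX)-g(G)|\ge e^{-C/x}$.
\end{proof}

\subsection{Random compression of a Stein kernel}

The next proposition says that, for functions of $UX$, a Stein kernel can be replaced by its mean. The estimate is uniform in the function, which may depend on $U$.

\begin{proposition}\label{compress}
Let $Z$ be $t$-strongly log-concave in $\R^N$, with covariance $A$. Let $\rho(U)$ be the best constant such that, for all real test functions $f$ on $\R^k$,
$$\big|\Cov(f(UZ),Z)-AU^T\E\nabla f(UZ)\big|^2\le\rho(U)\,\E|\nabla^2f(UZ)|^2.$$
Then $\rho(U)\le t^{-3}$ and $\E_U\,\rho(U)\le C\delta t^{-3}$.
\end{proposition}

\begin{proof}
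We may assume that $Z$ is centered. Let $\tau$ be the kernel of Theorem \ref{kernel} and let $\Delta=\tau(Z)-A$. This is a symmetric matrix with $\E\Delta=0$ and $\|\Delta\|_{op}\le t^{-1}$. Let $\mathcal H$ be the completion of the real test functions modulo constants in the norm $\|\nabla\phi(Z)\|_2$, and define $\mathcal M\phi=\E[\phi(Z)\Delta]$ on $\mathcal H$.

We need two estimates on $\mathcal M$. First, for a vector field $\phi=(\phi_1,\dots,\phi_N)$, the Poincar\'e inequality gives
\begin{equation}\label{flat1}
\Big|\sum_i(\mathcal M\phi_i)e_i\Big|=|\E\,\Delta(\phi-\E\phi)|\le t^{-3/2}\|\nabla\phi\|_2.
\end{equation}
Second, let $\phi$ be real with mean zero and let $T$ be a symmetric matrix. Applying \eqref{stein} to the coordinates of $\phi(z)Tz$ gives
$$\Tr(T\mathcal M\phi)=\Cov(\phi,\,Z\cdot TZ)-\E[\tau\nabla\phi\cdot TZ].$$
We have $\|TZ\|_2\le t^{-1/2}|T|$, and hence $\Var(Z\cdot TZ)\le4t^{-2}|T|^2$. Therefore
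\begin{equation}\label{flat2}
|\mathcal M\phi|\le3t^{-3/2}\|\nabla\phi\|_2,
\end{equation}
with the Hilbert-Schmidt norm on the left.

Let $(\psi_\alpha)$ be an orthonormal basis of $(\ker\mathcal M)^\perp$. It has at most $N^2$ elements. Set $M_\alpha=\mathcal M\psi_\alpha$, and for $u\in\R^N$ let $L(u)$ be the matrix with columns $M_\alpha u$. Estimates \eqref{flat1} and \eqref{flat2} say that
\begin{equation}\label{flat3}
\Big\|\sum_iL(e_i)L(e_i)^T\Big\|_{op}\le t^{-3},\qquad\Big\|\sum_iL(e_i)^TL(e_i)\Big\|_{op}\le9t^{-3}.
\end{equation}

Let $u_j$ be the rows of $U$, let $P=U^TU$, and let $w_j(z)=\partial_jf(Uz)$. By \eqref{stein}, the vector to be estimated is
$$\sum_j(\mathcal Mw_j)u_j=\sum_{j,\alpha}\langle w_j,\psi_\alpha\rangle_{\mathcal H}\,M_\alpha u_j.$$
The squares of the coefficients sum to at most $\E|\nabla^2f(UZ)|^2$. Hence
$$\rho(U)\le\Big\|\sum_\alpha M_\alpha PM_\alpha\Big\|_{op}\le\Big\|\sum_\alpha M_\alpha^2\Big\|_{op}\le t^{-3}.$$

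Realize $P$ as the projection onto the span of independent standard Gaussian vectors $g_1,\dots,g_k$. By symmetry $\E[\sum_jg_jg_j^T\mid P]=NP$, so Jensen's inequality gives
$$\E_U\,\rho(U)\le\frac1N\,\E\Big\|\sum_{j=1}^kL(g_j)L(g_j)^T\Big\|_{op}.$$
By \eqref{flat3} and the tail bound for Gaussian matrix series \cite{Tro12},
$$\mathbb P(\|L(g_j)\|_{op}>x)\le(N+N^2)e^{-x^2t^3/18}.$$
Thus $\E\max_j\|L(g_j)\|_{op}^2\le Ct^{-3}\log(2N)$. Independent positive semidefinite $N\times N$ matrices $S_j$ satisfy \cite{Tro16}
$$\E\Big\|\sum_jS_j\Big\|_{op}\le2\Big\|\sum_j\E S_j\Big\|_{op}+C\log(2N)\,\E\max_j\|S_j\|_{op}.$$
For $S_j=L(g_j)L(g_j)^T$, the right side is at most $Ct^{-3}(k+\log^2(2N))$.
\end{proof}

\subsection{Proof of Proposition \ref{rep}}\label{s_rep}

We run the stochastic localization of $X$ in $\R^N$, independently of $U$. The KLS theorem lets us discard the times $t\le t_0$, and Proposition \ref{compress} handles the later times. Here $t_0=\delta^{1/6}\le1$.

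\emph{The Brownian motion.} Let
$$\alpha_t=\frac1N\E\Tr A_t^2,\qquad s(t)=\int_0^t\alpha_u\,du=\frac1N\E|a_t|^2.$$
The function $s$ is an increasing bijection from $[0,\infty)$ onto $[0,1)$. Fix $U$, let $\Sigma_t=UA_t^2U^T$, and define
$$W_{s(t)}=\int_0^t\sqrt{\alpha_u}\;\Sigma_u^{-1/2}UA_u\,dB_u.$$
By L\'evy's theorem, $W$ is a standard Brownian motion in $\R^k$ for the time-changed filtration. Let $Y=UX$. Let $f$ be a test function, and write $F=f(Y)$ and $w=\nabla f(Y)$. By \eqref{filter}, the error $F-\E F-Jw$ is a stochastic integral against $B$. For real $f$ its integrand is
\begin{equation}\label{integrand}
\big(\Cov_t(F,X)-A_tU^T\E_tw\big)+A_tU^T\Sigma_t^{-1/2}\big(\Sigma_t^{1/2}-\sqrt{\alpha_t}\,\id\big)\E_tw.
\end{equation}
For vector-valued $f$ we sum the squared estimates below over the coordinates.

\emph{Early times.} We use the maximal correlation bound
\begin{equation}\label{maxcor}
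\Var(\E_tF)\le Kt\Var F,
\end{equation}
valid for every square-integrable function $F$ of $X$ (see also \cite{KO}). To prove it, take a bounded function $h$ and let $H(x)=\E h(tx+\beta_t)$. Then $\nabla H(x)=\E[h(tx+\beta_t)\beta_t]$, so $|\nabla H(x)|^2\le t\Var h(tx+\beta_t)$. Theorem \ref{kls} gives $\Var H(X)\le Kt\Var h(\theta_t)$, and \eqref{maxcor} is the adjoint inequality.

Applied to the coordinates of $X$, \eqref{maxcor} gives $s(t_0)\le Kt_0$. Applied to $F$, it gives $\Var(\E_{t_0}F)\le K^2t_0\|w\|_2^2$. So the part of the error coming from $t\le t_0$ has squared norm at most $Ct_0\|w\|_2^2$.

\emph{Later times.} Let $\rho_t$ be the constant of Proposition \ref{compress} for the conditional law of $X$ at time $t$, and let $\omega_t=\|\Sigma_t-\alpha_t\id\|_{op}$. The matrix $A_tU^T\Sigma_t^{-1/2}$ is an isometry, and $\|\Sigma_t^{1/2}-\sqrt{\alpha_t}\,\id\|_{op}^2\le\omega_t$. So the squared norm of \eqref{integrand} is at most
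$$2\rho_t\,\E_t|\nabla^2f(Y)|^2+2\omega_t\,\E_t|\nabla f(Y)|^2.$$
By It\^o's isometry and the Cauchy-Schwarz inequality, \eqref{CO} holds with
\begin{equation}\label{epsU}
\eps(U)^2=Ct_0+2\int_{t_0}^\infty\Big(\E[\rho_t^2\mid U]^{1/2}+\E[\omega_t^2\mid U]^{1/2}\Big)dt.
\end{equation}
We now average over $U$ as well. Proposition \ref{compress} gives $\E\rho_t^2\le C\delta t^{-6}$.

To bound $\omega_t$, first fix $A_t$. For a unit vector $v\in\R^k$, the vector $U^Tv$ is uniform on the sphere. On the sphere, $u\mapsto|A_tu|^2$ is $2t^{-2}$-Lipschitz and has mean $N^{-1}\Tr A_t^2$. Spherical concentration and a $1/4$-net with at most $9^k$ points give
$$\E_U\big\|\Sigma_t-N^{-1}\Tr(A_t^2)\id\big\|_{op}^2\le Ct^{-4}k/N.$$
Next, $\Tr A_t^2$ is a smooth function of $\theta_t$, with gradient
$$2\Cov_t\big((X-a_t)\cdot A_t(X-a_t),\,X\big).$$
By the Poincar\'e inequality for the conditional law, this gradient has norm at most $4\sqrt N\,t^{-5/2}$. The law of $\theta_t=tX+\beta_t$ has Poincar\'e constant at most $Kt^2+t$. Hence $\Var(N^{-1}\Tr A_t^2)\le C(t^{-3}+t^{-4})/N$, and so $\E\omega_t^2\le C\delta(t^{-3}+t^{-4})$.

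Inserting these bounds into \eqref{epsU} gives
$$\E_U\,\eps(U)^2\le C\big(t_0+\sqrt\delta\,t_0^{-2}\big)\le C\delta^{1/6}.$$

\section{The isoperimetric problem}\label{s_iso}

For a Borel set $S$, let $\nu^+(S)=\liminf_{r\downarrow0}r^{-1}(\nu(S_r)-\nu(S))$, where $S_r$ is the $r$-neighborhood of $S$. Let $I(a)$ be the Gaussian boundary measure of a half-space of Gaussian measure $a$. We extend $I$ by zero outside $[0,1]$. Then $I$ is $1/2$-H\"older, and $II''=-1$ on $(0,1)$.

\begin{theorem}\label{iso}
\begin{enumerate}
\item[(i)] If an isotropic log-concave measure $\nu$ has an $\eps$-representation, then every Borel set $S$ satisfies
$$\nu^+(S)\ge I(\nu(S))-C\eps^{1/6}.$$
\item[(ii)] Let $\nu_i$ be isotropic log-concave measures, in arbitrary dimensions, with $\eps_i$-representations where $\eps_i\to0$. Let $\nu_i(S_i)=a\in(0,1)$. If the $S_i$ are half-spaces, then $\nu_i^+(S_i)\to I(a)$. Conversely, if $\nu_i^+(S_i)\to I(a)$, then there are half-spaces $H_i$ with $\nu_i(S_i\triangle H_i)\to0$.
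\end{enumerate}
\end{theorem}

For sums, the error in (i) is at most $Cn^{-1/24}$ in every dimension. For marginals it is at most $C(k/N)^c$, outside a set of matrices $U$ of probability at most $C(k/N)^c$. Theorem \ref{kls} alone gives the isoperimetric inequality only up to a constant factor, and does not identify the almost optimal sets.

\begin{proof}
(i) We adapt the martingale proof of Bobkov's inequality from \cite{CHL,BM}. Assume $\eps\le1$ and let $\eta=\eps^{2/3}$. Let $f$ be Lipschitz with values in $[0,1]$ and with $0<\E f(Y)<1$. Set
$$w=\nabla f_\eta(Y),\qquad M_s=\E f(Y)+\int_0^sw_u\cdot dW_u,\qquad\Psi_s=\sqrt{I(M_s)^2+s|w_s|^2}.$$
As long as $M_s\in(0,1)$, It\^o's formula and $II''=-1$ show that the drift of $\Psi^2$ is $I'(M)^2d[M]+s\,d[w]$. The martingale part of $\Psi$ is $(I(M)I'(M)\,dM+s\,w_s\cdot dw_s)/\Psi$. By the Cauchy-Schwarz inequality, its quadratic variation is at most that drift. Hence $\Psi$ is a bounded submartingale until $M$ leaves a compact subinterval of $(0,1)$. Letting the subinterval increase to $(0,1)$, we get
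$$I(\E f(Y))\le\E I(M_1)+\E|w|\le\E I(M_1)+\|\nabla f\|_1.$$
By Lemma \ref{smooth} and \eqref{CO}, $\|M_1-f(Y)\|_1\le C\sqrt\eta\,\|\nabla f\|_1+C\eps/\eta$. Since $I$ is $1/2$-H\"older,
$$I(\E f(Y))\le\E I(f(Y))+\|\nabla f\|_1+C\eps^{1/6}(1+\|\nabla f\|_1)^{1/2}.$$
We may assume that $\nu^+(S)\le1$ and $0<\nu(S)<1$. There are then Lipschitz functions $f$ with values in $[0,1]$ that converge to $1_S$ in $L^1(\nu)$ and satisfy $\limsup\|\nabla f\|_1\le\nu^+(S)$. Passing to the limit proves (i).

(ii) By \eqref{linear}, any sequence of one-dimensional marginals of the $\nu_i$ converges weakly to $\gamma_1$. These marginals are log-concave, so their densities converge locally uniformly. This proves the statement about half-spaces.

For the converse, approximate $1_{S_i}$ by a Lipschitz function as above. Smooth it with parameter $\eta_i$, and apply Lemma \ref{transfer} with degree $r_i$. By Lemma \ref{smooth}, the $j$-th derivative of the smoothed function is bounded in terms of $j$ and $\eta_i$ only. We can therefore let $\eta_i\to0$ and $r_i\eta_i^2\to\infty$ slowly enough to obtain polynomials $g_i$ with
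$$\|g_i(G)-1_{S_i}(Y)\|_1\to0,\qquad\limsup_i\E|\nabla g_i(G)|\le I(a).$$

Let $b_i\to0$ sufficiently slowly. By the coarea formula there is a level $u_i\in(b_i,1-b_i)$ such that $S_i'=\{g_i>u_i\}$ has Gaussian perimeter at most $I(a)+o(1)$. By Markov's inequality, $\mathbb P(1_{S_i'}(G)\ne1_{S_i}(Y))\to0$. In particular the Gaussian measure of $S_i'$ tends to $a$.

The dimension-free stability theorem of Mossel and Neeman \cite{MN} says that sets whose Gaussian measure tends to $a$, and whose Gaussian perimeter tends to $I(a)$, differ from half-spaces $H_i$ by sets of vanishing Gaussian measure. Finally, \eqref{linear} gives $\mathbb P(1_{H_i}(G)\ne1_{H_i}(Y))\to0$. Hence $\nu_i(S_i\triangle H_i)\to0$.
\end{proof}

\end{document}
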